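# Short proofs of the Viehmann–Wu theorems on central leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viehmann and Wu proved that, for $\mathrm{GL}_5$ and a minuscule coweight, the closure of any central leaf contains the fundamental leaf of every smaller Newton stratum. We prove this by specializing lattices. The main step is a pigeonhole argument on a projective line, which replaces their solution of two infinite systems of Frobenius equations. We also derive their dimension formula for central leaves, for all unramified groups, from the orbit–stabilizer formula.

## 1. Introduction

Let $k$ be an algebraic closure of $\mathbb F_q$, and put $\mathcal O=k[[\epsilon]]$ and $L=k((\epsilon))$. Let $\sigma$ raise coefficients to the $q$-th power. Let $G$ be a connected reductive group over $\mathbb F_q[[\epsilon]]$, with loop group $LG$. Put $K=G(\mathcal O)$, and let $I\subset K$ be the standard Iwahori subgroup.

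Write $g\cdot b=gb\sigma(g)^{-1}$. The $\sigma$-conjugacy class of $b\in G(L)$ is $[b]=G(L)\cdot b$, and its *central leaf* is $\mathcal C_b=K\cdot b$. An element $x$ of the extended affine Weyl group, identified with a representative in $G(L)$, is a *fundamental alcove* if $IxI=I\cdot x$. Every class contains one [Vi, Ni].

The main result of [VW] on closures is the following.

**Theorem A** ([VW, Theorem 1.4]). *Let $G=\mathrm{GL}_5$, let $\mu$ be minuscule, and let $b\in K\epsilon^\mu K$. If $x$ is a fundamental alcove with $[x]\prec[b]$, then $\mathcal C_x\subset\overline{\mathcal C_b}$.*

Their other principal result concerns arbitrary $G$. Admissibility and dimension are recalled in §5.

**Theorem B** ([VW, Corollary 2.4, Theorem 2.11, Corollary 2.12]). *Let $x$ be a fundamental alcove and $y\in[x]$. Then $\mathcal C_y$ is admissible, locally closed and smooth, and $\dim\mathcal C_y=\ell(x)$. It is closed in its Newton stratum $[y]\cap KyK$.*

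### Previous proofs

When $b$ is itself fundamental, Theorem A is due to Viehmann [Vi], in any rank. Higuchi and Harashita [HH] construct the corresponding specializations of minimal $p$-divisible groups explicitly; see also [Hi]. These results do not cover non-minimal leaves.

The only proof of the full Theorem A that I know is the one in [VW]. It first reduces to two cases, using the dimension formula and the connected components of affine Deligne–Lusztig varieties, together with known closure relations. In each case it then solves an infinite recursion for a $\sigma$-conjugating matrix and computes valuations of its coefficients. The second case also uses the classification of truncations of level 1.

The proof of Theorem B in [VW] constructs deformation spaces with level structure and extends the almost product theorem of Hartl and Viehmann [HV] to unramified groups. Analogous dimension formulas for Shimura varieties are due to Oort [O2, O3], Hamacher [Ha] and Kim [Ki], among others. A related formula for Newton strata in Iwahori double cosets is in [He].

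### What is new

The statements are those of [VW]. The contribution here is the proofs.

For Theorem A, the relevant leaves are represented by pencils of lattices. Specialization from one pencil to another is given by a $2\times2$ matrix. The first pencil has more minimal members than the second, so this matrix has rank one. Hence all members but one specialize to the same minimal lattice. No conjugating matrix is computed, and none of the results in the preceding subsection is used, including the case where $b$ is fundamental.

For Theorem B, we show that $\dim(U\cdot y)-\dim U$ is independent of the level subgroup $U$, and then take $U=I$ and $y=x$. This needs no deformation theory, and uses only the definition of a fundamental alcove.

Several ideas are borrowed. Pencils of lattices go back to Moret-Bailly [MB]. The normal forms in Lemma 1 are stated, in matrix form, in [VW]. Prescribing Newton polygons by a cyclic equation is in the spirit of [O1]. Comparing all leaves in a Newton stratum with a distinguished one is Oort's strategy [O2, O3], and computing with dimensions of admissible sets follows [GHKR, He].

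Sections 2–4 prove Theorem A. Section 5 proves Theorem B and is independent of them.

## 2. Lattices

An *isocrystal* is a finite-dimensional $L$-vector space with a $\sigma$-linear bijection $F$. Put $V=\epsilon F^{-1}$. A *module* will mean an $\mathcal O$-lattice in an isocrystal that is stable under $F$ and $V$.

For $\mu=(1^d,0^{n-d})$, the map $b\mapsto(\mathcal O^n,b\sigma)$ identifies the leaves in $K\epsilon^\mu K\subset\mathrm{GL}_n(L)$ with the isomorphism classes of modules $M$ of rank $n$ with $\dim_kM/FM=d$. Write $M\rightsquigarrow M'$ if the leaf of $M'$ lies in the closure of the leaf of $M$.

The Newton polygon of such a module is a convex function $\nu$ on $[0,n]$ with integral vertices, slopes in $[0,1]$, $\nu(0)=0$ and $\nu(n)=d$. All polygons below are of this kind. The relation $\nu'\preceq\nu$ means that the endpoints agree and $\nu(i)\le\nu'(i)$ for all $i$.

For $\lambda=r/h\in[0,1]$ in lowest terms, let $N_\lambda$ be the isocrystal of series $\sum_{i\gg-\infty}a_ie_i$, with $a_i\in k$, where
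$$\epsilon e_i=e_{i+h},\qquad Fe_i=e_{i+r},\qquad Ve_i=e_{i+h-r}.$$
The series supported on $i\ge m$ form a module $N_\lambda^{\ge m}$, whose isomorphism class does not depend on $m$. Write $\nu=(\lambda_1)+\dots+(\lambda_s)$ for the polygon of $N(\nu)=\bigoplus_jN_{\lambda_j}$, and put
$$H(\nu)=\bigoplus_jN_{\lambda_j}^{\ge0}.$$
A module is *minimal* if it is isomorphic to some $H(\nu)$.

Apart from Fitting's lemma and Lang's theorem, we use three standard facts.

**(F1)** Over any algebraically closed extension of $\mathbb F_q$, an isocrystal is determined up to isomorphism by its Newton polygon. If it has a basis $v,Fv,\dots,F^{n-1}v$ with $F^nv+\sum_{i=1}^nc_iF^{n-i}v=0$, its polygon is the lower convex hull of $(0,0)$ and the points $(i,\operatorname{ord}_\epsilon c_i)$. See [La, Appendix B] and [Ke, Chapter 14].

**(F2)** If $R\supset k$ is a valuation ring with fraction field $k'$, every $k'[[\epsilon]]$-lattice in $k'((\epsilon))^n$ has the form $g\,k'[[\epsilon]]^n$ with $g\in\mathrm{GL}_n(R((\epsilon)))$. This is the valuative criterion for the ind-projective affine Grassmannian [Zh, §1.1].

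**(F3)** The leaf of a fundamental alcove of $\mathrm{GL}_n$ with polygon $\nu$ is the leaf of $H(\nu)$.

Fact (F3) only translates the statement of Theorem A. By [Ni, Theorem 1.3] and [HV, Remark 4.2(c)], a fundamental alcove is conjugate by a permutation to a block diagonal matrix whose blocks have length zero. A block of size $m$ and slope $\lambda$ acts by $e_i\mapsto e_{i+m\lambda}$, where $\epsilon e_i=e_{i+m}$. Grouping the indices modulo $\gcd(m,m\lambda)$ splits it into copies of $N_\lambda^{\ge0}$.

### Modules of small rank

Until the end of §4, assume $n\le5$ and $d\le2$. The part of a polygon with slopes in $(0,1)$ is then empty or one of
$$(1/h),\qquad(2/3),\qquad(2/5),\qquad(1/2)+(1/3),\qquad(1/2)+(1/2).$$
Call the polygon *exceptional* in the last three cases. There is one exceptional polygon for $n=4$. For $n=5$ there are three:
$$\nu_1=(2/5)\ \prec\ \nu_2=(1/2)+(1/3)\ \prec\ \nu_3=(1/2)+(1/2)+(0).$$

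Suppose that $d=2$ and that $H$ is a module with $VH\subset FH$. Every lattice $M$ with $FH\subsetneq M\subsetneq H$ is then a module. These modules form the *pencil* $\mathbb P(H)$, the projective line of the $k$-vector space $H/FH$.

**Lemma 1.**

1. *A module with non-exceptional polygon is minimal.*
2. *A module $M$ with exceptional polygon is minimal if and only if $VM\subset FM$.*
3. *The pencils of $H(\nu_1)$, $H(\nu_2)$, $H(\nu_3)$ have exactly $1$, $2$, $q^2+1$ minimal members, respectively.*
4. *For $\nu\in\{\nu_2,\nu_3\}$, every module with polygon $\nu$ is isomorphic to at least two members of $\mathbb P(H(\nu))$.*

*Proof.* By Fitting's lemma, a module is canonically the direct sum of three parts: one on which $F$ is bijective, one on which $V$ is bijective, and one on which both are topologically nilpotent. The first two are minimal by Lang's theorem. For exceptional polygons the second is absent, and the first affects neither the condition $VM\subset FM$ nor the pencil. So we may assume that all slopes lie in $(0,1)$.

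*One segment.* Suppose that a lattice in $N_\lambda$ is stable under a semilinear shift $\tau:e_i\mapsto e_{i+1}$. Take an element $u$ of the lattice with the smallest possible initial index $m$. Then $u,\tau u,\tau^2u,\dots$ have initial indices $m,m+1,m+2,\dots$, so the lattice is $N_\lambda^{\ge m}$.

Taking $\tau=F$ for $\lambda=1/h$, and $\tau=V$ for $\lambda=2/3$, proves (1). For $\lambda=2/5$ take $\tau=F^{-1}V$. This shows that $VM\subset FM$ if and only if $M=N_{2/5}^{\ge m}$ for some $m$, which proves (2) and (3) for $\nu_1$.

*Two segments.* Let $N=N_{1/2}\oplus N_{1/h}$, where $h\in\{2,3\}$, and denote the standard vectors of the two summands by $e_i$ and $f_i$. Put $E=N_{1/2}^{\ge1}\oplus N_{1/h}^{\ge1}$. The pencil consists of
$$M_t=k(e_0+tf_0)+E\quad(t\in k),\qquad M_\infty=kf_0+E.$$

Let $M\subset N$ be any module. By the one-segment case, after shifting indices its projection to $N_{1/2}$ is $N_{1/2}^{\ge0}$ and its intersection with $N_{1/h}$ is $N_{1/h}^{\ge1}$. So $M$ contains an element $u=e_0+\sum_{i\le0}t_if_i$, and
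$$(F-V)u=\sum_{i\le0}\bigl(t_i^qf_{i+1}-t_i^{1/q}f_{i+h-1}\bigr)\in M\cap N_{1/h}=N_{1/h}^{\ge1}.$$
If $h=3$, this forces $t_i=0$ for $i<0$. If $h=2$, it forces $t_i\in\mathbb F_{q^2}$ for $i<0$. In that case $e_0'=e_0+\sum_{i<0}t_if_i$ satisfies $Fe_0'=Ve_0'$, so we may replace each $e_i$ by $F^ie_0'$. In both cases we now have $u=e_0+t_0f_0$. The elements $F^iu$ for $i\ge0$, together with $N_{1/h}^{\ge1}$, generate $M$. Hence $M=M_{t_0}$.

The modules $M_0$ and $M_\infty$ are visibly minimal. For $t\in k$, the inclusion $VM_t\subset FM_t$ says that
$$e_1+t^{1/q}f_{h-1}\in k(e_1+t^qf_1)+FE.$$
This means $t=0$ if $h=3$, and $t\in\mathbb F_{q^2}$ if $h=2$. In the latter case, replacing $e_i$ by $F^i(e_0+tf_0)$ as above gives $M_t\cong M_0$. This proves (2) and (3).

Finally, choose $\zeta\in\mathbb F_{q^2}\setminus\{0,1\}$. The automorphism $e_i\mapsto\zeta^{q^i}e_i$, $f_i\mapsto f_i$ of $N$ carries $M_t$ to $M_{t/\zeta}$. Together with $M_0\cong M_\infty$, this proves (4). ∎

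## 3. Specialization

**Lemma 2.** *Let $\nu'\preceq\nu$. There is a map $\operatorname{sp}$ from modules in $N(\nu)$ to modules in $N(\nu')$ with the following properties.*

1. *It preserves inclusions and their colengths, and commutes with $F$ and $V$.*
2. *$M\rightsquigarrow\operatorname{sp}M$ for every $M$.*
3. *If $d=2$ and $VH\subset FH$, then $\operatorname{sp}:\mathbb P(H)\to\mathbb P(\operatorname{sp}H)$ is either injective or constant outside one point.*

*Proof.* Let $k'$ be an algebraic closure of $k((\pi))$. Its valuation ring $R$ is perfect and has residue field $k$. A bar denotes reduction to $k$.

Let $N_R=R((\epsilon))^n$. Define a $\sigma$-linear operator $F$ on $N_R$ by taking the standard basis to be $v,Fv,\dots,F^{n-1}v$, with
$$F^nv+\sum_{i=1}^n\Bigl(\epsilon^{\lceil\nu'(i)\rceil}+\pi\epsilon^{\lceil\nu(i)\rceil}\Bigr)F^{n-i}v=0.$$
The last coefficient is the unit $(1+\pi)\epsilon^d$, so $F$ is bijective. The $i$-th coefficient has $\epsilon$-order $\lceil\nu(i)\rceil$, and its reduction has $\epsilon$-order $\lceil\nu'(i)\rceil$. By (F1), we may identify the generic fibre $k'((\epsilon))^n$ with $N(\nu)\otimes_Lk'((\epsilon))$, and the reduction of $N_R$ with $N(\nu')$.

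For a module $M\subset N(\nu)$, put
$$M_R=\bigl(M\otimes_{\mathcal O}k'[[\epsilon]]\bigr)\cap N_R,$$
and let $\operatorname{sp}M$ be the image of $M_R$ in $N(\nu')$. By (F2), $M_R=gR[[\epsilon]]^n$ for some $g\in\mathrm{GL}_n(R((\epsilon)))$. So $\operatorname{sp}M=\bar g\,\mathcal O^n$ is a lattice.

(1) The construction preserves inclusions. It commutes with $F$ and $V$ because both are bijections of $N_R$. In particular, $\operatorname{sp}M$ is a module. Since $R$ is a domain, the lowest coefficient of the unit $\det g$ is a unit of $R$. Thus $\det g$ and $\det\bar g$ have the same $\epsilon$-order, and colengths are preserved.

(2) Let $b$ be the matrix of $F$ in a basis of $M$, and let $c\in\mathrm{GL}_n(R((\epsilon)))$ be its matrix in a basis of $M_R$. Then $c\in\mathrm{GL}_n(k'[[\epsilon]])\cdot b$. An equation over $k$ that holds on $\mathcal C_b$ also holds on this larger orbit, because the truncations of $K$ are varieties over the algebraically closed field $k$. It therefore holds at $c$, and hence at $\bar c$. So $\bar c$, which represents $\operatorname{sp}M$, lies in the $K$-stable set $\overline{\mathcal C_b}$.

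(3) The $R$-module $Q=H_R/(FH)_R$ is finitely generated, since $\epsilon H\subset FH$. It embeds in the plane $(H/FH)\otimes_kk'$ and spans it. So $Q$ is free of rank two, and by (1) the surjection
$$Q\otimes_Rk\longrightarrow\operatorname{sp}H/F\operatorname{sp}H$$
is an isomorphism. By construction, $\operatorname{sp}$ sends a line $ku\subset H/FH$ to the reduction of $k'u\cap Q$.

Express a $k$-basis of $H/FH$ in an $R$-basis of $Q$. Scale the resulting matrix $A\in\mathrm{GL}_2(k')$ so that its entries lie in $R$ and $\bar A\ne0$. In these coordinates,
$$\operatorname{sp}[u]=[\bar Au]\qquad\text{for all }u\in k^2\text{ with }\bar Au\ne0.$$
If $\bar A$ has rank two, this map is injective. If $\bar A$ has rank one, it is constant outside the point $\ker\bar A$. ∎

## 4. Proof of Theorem A

Multiplying by a power of $\epsilon$, we may assume $\mu=(1^d,0^{5-d})$. Let $w_0$ be the antidiagonal permutation matrix. The involution $b\mapsto\epsilon\,w_0\,{}^tb^{-1}w_0$ respects leaves, closures, fundamental alcoves and $\prec$, and it replaces $d$ by $5-d$. So we may assume $d\le2$.

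By (F3), we must show that
$$M\rightsquigarrow H(\nu')\quad\text{whenever $M$ has polygon $\nu$ and $\nu'\prec\nu$.}$$
By Lemma 2(2), it suffices to find a module in $N(\nu)$ that is isomorphic to $M$ and has minimal specialization. If $\nu'$ is not exceptional, every specialization is minimal by Lemma 1(1). So assume that $\nu'$ is exceptional.

**Case 1: $\nu$ is exceptional.** Then $(\nu,\nu')=(\nu_i,\nu_j)$ with $i>j$. Put $H=H(\nu)$. By Lemmas 1(2) and 2(1), $\operatorname{sp}$ takes minimal modules to minimal modules. In particular, $\operatorname{sp}H\cong H(\nu')$.

By Lemma 1(3), $\mathbb P(H)$ has more minimal members than $\mathbb P(\operatorname{sp}H)$. So $\operatorname{sp}$ is not injective on $\mathbb P(H)$. By Lemma 2(3), it is constant outside one point.

By Lemma 1(4), the complement of that point contains both a copy of $M$ and a minimal module. They have the same specialization, which is therefore minimal.

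**Case 2: $\nu$ is not exceptional.** If $\nu'=\nu_3$, then $\nu(1)\le\nu'(1)=0$, so both polygons contain the segment $(0)$. We may remove it from both, since $M\cong H(\nu)$ and $\rightsquigarrow$ is preserved by adding a fixed direct summand. So we may assume that $n\in\{4,5\}$ and that all slopes of $\nu'$ lie in $(0,1)$.

By Lemma 1(1), all modules in $N(\nu)$ are isomorphic to $M$. Suppose that none has minimal specialization, and let $P$ be any of the specializations. By Lemma 1(2), $FP+VP$ strictly contains $FP$, so it has colength at most one in $P$. Every submodule of colength one contains $FP+VP$, because $F$ and $V$ are topologically nilpotent. Hence $P$ has at most one submodule of colength one.

Now consider the modules
$$\bigoplus_jN_{\lambda_j}^{\ge m_j}\subset H=H(\nu),\qquad m_j\ge0.$$
Each of them except $H$ has colength one in another. By induction, their specializations depend only on the colength $\sum_jm_j$, and form a decreasing chain as this colength grows. Among these modules are $FH$ and $VH$, of colengths $2$ and $n-2\ge2$. Therefore $V\operatorname{sp}H\subset F\operatorname{sp}H$. By Lemma 1(2), $\operatorname{sp}H$ is minimal, a contradiction. ∎

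## 5. Proof of Theorem B

Now $G$ is arbitrary. Let $K_m$ be the kernel of $K\to G(\mathcal O/\epsilon^m)$. A subset $X\subset G(L)$ is *bounded* if it meets only finitely many $K$-double cosets, and *admissible* if $XK_m=X$ for some $m$. The geometric properties of a bounded admissible set are those of $X/K_m\subset LG/K_m$. As in [VW], put
$$\dim X=\dim(X/K_m)-m\dim G.$$

This dimension is clearly invariant under left translation. Right translation by $g$ identifies $X/K_m$ with $Xg/(g^{-1}K_mg)$, so it changes the dimension by $\dim(g^{-1}K_mg)-\dim K_m$. This is zero for $g\in K$. For $g=\epsilon^\lambda$ with $\lambda$ a cocharacter, the root group decomposition of $K_m$ (for $m\ge1$) gives $\pm\sum_\alpha\langle\alpha,\lambda\rangle=0$, the sum being over all roots. By the Cartan decomposition, dimension is invariant under all right translations as well.

Call a closed subgroup of $K$ a *level subgroup* if it contains some $K_n$. For each $m$, the dot action of $K$ on the variety $KyK/K_m$ is algebraic and factors through some $K/K_r$.

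**Step 1.** *For every $n\ge1$ there is an $m$ with $yK_m\subset K_n\cdot y$.*

This says that $g\mapsto g\cdot y$ takes $\epsilon$-adic neighbourhoods of $1$ to neighbourhoods of $y$. That property is invariant under $\sigma$-conjugation of $y$, so we may assume $y=x$.

For $m\ge1$, consider the level subgroups
$$S_m=\{g\in I:g\cdot x\in xK_m\}.$$
Their images in $I/K_n$ form a decreasing chain of closed subgroups, which stabilizes at a subgroup $T_n$. The maps $T_{n+1}\to T_n$ are surjective, so every element of $T_n$ lifts to some $g\in\varprojlim_rT_r\subset I$. For each $m$ and all large $r$ we have $g\in S_mK_r=S_m$. Hence $g\cdot x=x$.

It follows that $S_m\subset K_n\operatorname{Stab}_I(x)$ for large $m$. Since $xK_m\subset IxI=I\cdot x$, we obtain
$$xK_m\subset S_m\cdot x\subset K_n\cdot x.$$

**Step 2.** *For every level subgroup $U$, the orbit $U\cdot y$ is admissible, locally closed and smooth, and*
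$$\delta(y)=\dim(U\cdot y)-\dim U$$
*does not depend on $U$.*

Choose $n\ge1$ with $K_n\subset U$, and take $m$ from Step 1. For $u\in U$ we have
$$(u\cdot y)K_m=u\cdot(yK_m)\subset U\cdot y.$$
So $U\cdot y$ is the full preimage of an orbit of an algebraic group in $KyK/K_m$. This proves the first three assertions.

The group $J=\operatorname{Stab}_K(y)$ has finite image in $K/K_n$. To see this, embed $G$ in some $\mathrm{GL}_s$ over $\mathbb F_q[[\epsilon]]$. The matrices fixed by the $\sigma$-linear map $a\mapsto y\sigma(a)y^{-1}$ form an $\mathbb F_q((\epsilon))$-vector space of dimension at most $s^2$. The integral ones form a finitely generated $\mathbb F_q[[\epsilon]]$-module, which has finite image modulo $\epsilon^n$.

Let $S\subset K$ be the stabilizer of the point $yK_m$. Step 1 gives $S\subset K_nJ$, so $S\cap K_n$ has finite index in $S$. Thus $\dim(S\cap U)=\dim S$, and the orbit–stabilizer formula gives
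$$\dim(U\cdot y)-\dim U=-\dim S-m\dim G.$$
The right side is the same for all $U\supset K_n$. Any two level subgroups contain a common $K_n$, so Step 2 follows.

**Step 3.** Write $y=g\cdot x$, and choose $n$ so large that $U=gK_ng^{-1}\subset K$. Then
$$U\cdot y=g\,(K_n\cdot x)\,\sigma(g)^{-1}.$$
Translation invariance gives $\delta(y)=\delta(x)$. Computing $\delta(y)$ with $K$, which has dimension $0$, and $\delta(x)$ with $I$, we find
$$\dim\mathcal C_y=\delta(y)=\delta(x)=\dim IxI-\dim I=\dim(IxI/I)=\ell(x).$$

Finally, the boundary of $\mathcal C_y$ in $KyK$ is admissible and $K$-stable, and has dimension less than $\ell(x)$. Every leaf in $[y]$ has dimension $\ell(x)$, so the boundary does not meet $[y]$. Hence $\mathcal C_y$ is closed in $[y]\cap KyK$. ∎
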